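\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ind}[2]{[#1:#2]}
\title[The Herzog--Sch\"onheim conjecture beyond solvable groups]{The
Herzog--Sch\"onheim conjecture for groups with one nonabelian composition
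factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Herzog--Sch\"onheim conjecture asserts that the indices in a
nontrivial finite coset partition of a group cannot all be different. It
is known for solvable groups and, by an unrelated method, for simple and
symmetric groups. We prove it for every finite group with at most one
nonabelian composition factor, and for every finite group whose order has
at most three prime divisors. Both results hold for uniform covers as well
as partitions. Sun's bound on unions of cosets, on which the solvable case
rests, fails in every nonsolvable group. We control the failure by a
second moment estimate valid in all finite groups, and then use two normal
subgroups to obtain incompatible bounds on the largest prime divisor of a
counterexample. The conjecture for arbitrary groups remains open.
\end{abstract}
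\maketitle

\section{Introduction}\label{sec:intro}

A partition of the integers into two or more arithmetic progressions,
finite in number, always repeats its largest difference. This theorem of
Davenport, Mirsky, Newman and Rado answered a question of Erd\H{o}s. In
1974 Herzog and Sch\"onheim asked whether some repetition survives in an
arbitrary group \cite{HS}.

\begin{conjecture}[Herzog--Sch\"onheim]\label{conj:HS}
If a group $G$ is the disjoint union of cosets $g_1H_1,\ldots,g_kH_k$ with
$k\geq2$, then two of the indices $\ind G{H_i}$ are equal.
\end{conjecture}

A group satisfying the conjecture is called \emph{HS}. By Korec and
Zn\'am \cite{KZ}, a group is HS whenever all its finite quotients are.
Berger, Felzenbaum and Fraenkel treated pyramidal groups \cite{BFF}, Sun
treated cosets of subnormal subgroups \cite{Sun}, and Margolis and
Schnabel treated the groups of order below $1440$ \cite{MS}. Ginosar and
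Schnabel settled the orders with two prime divisors, and those with three
prime divisors that are not multiples of $6$ \cite{GS}. Two recent
theorems approach the problem from opposite ends. Garonzi and Margolis
proved the conjecture for simple and symmetric groups \cite{GM}, and Menon
proved it for solvable groups \cite{Menon}. Neither argument handles
extensions that mix the two cases, not even all the groups $A_5\times C_n$.
We prove the following common generalization.

\begin{theorem}\label{thm:main}
Every finite group with at most one nonabelian composition factor is HS.
\end{theorem}

The solvable groups above and below the simple factor are arbitrary. The
theorem therefore covers almost simple groups, quasisimple groups, the
groups $\operatorname{AGL}_n(q)$ and $\GL_n(R)$ for a finite commutative
local ring $R$, and the direct product of any of these with any finite
solvable group. Our second theorem places no limit on the number of
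nonabelian factors.

\begin{theorem}\label{thm:three}
Every finite group whose order has at most three prime divisors is HS.
\end{theorem}

\begin{corollary}\label{cor:order}
Every group of order less than $10080$ is HS.
\end{corollary}

We prove these statements in the stronger form proposed by Sun
\cite{Sun}, where the cosets may cover every element the same number of
times rather than exactly once. We do not prove Conjecture~\ref{conj:HS}
in full; Remark~\ref{rem:limit} explains where the method stops.

\subsection*{The idea}
The proof in \cite{Menon} splits each index at a normal subgroup $F$ and
applies a theorem of Sun in $G/F$. That theorem says that, in a solvable
group, cosets of given indices cover at least as much as subgroups of the
same indices cover in a cyclic group. It is false in $A_5$, where cosets
of orders $2$, $3$ and $5$ can form a triangle with $7$ points, while the
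cyclic count is $8$. We measure the failure by a constant $\kappa(G)$, the
\emph{defect}, and show that $\kappa(G)=1$ only for solvable $G$.

Suppose that a counterexample has one nonabelian composition factor $S$,
and let $p$ be the largest prime dividing its order. If $F$ is the
solvable residual, no defect is paid, and we get a contradiction until $p$
is roughly exponential in the minimal degree of $S$. If $F$ is generated
by the $p$-elements, we pay $\kappa(S)$, and we get a contradiction once
$p$ is somewhat larger than $\kappa(S)$. For every simple group these two
ranges together contain all possible $p$.

\subsection*{How the proof works}
Write $\Pi_p=\prod_{q\leq p}q/(q-1)$, the product being over primes.

\emph{Step 1: pass to a single fibre} (Section~\ref{sec:local}). A
counterexample induces a cover of each coset of a normal subgroup $F$. We
show that, on some coset, the multiples of the induced indices have
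density greater than $1/(\kappa(G/F)\Pi_p)$. Working with one coset lets
us use the fact that disjoint cosets never have coprime indices
(Lemma~\ref{lem:cross}). This replaces the separate argument for the
prime $7$ in \cite{Menon}, and leaves room for the defect of $A_5$.

\emph{Step 2: bound the defect} (Section~\ref{sec:defect}). Two cosets
meet in at most the greatest common divisor of their sizes. A weighted
second moment turns this into a bound for $\kappa(G)$ that depends only on
the odd part of $|G|$.

\emph{Step 3: the prime $p$ is not large} (Section~\ref{sec:large}). If
$p\nmid|S|$, Menon's divisibility restrictions remain true in the subgroup
generated by the $p$-elements. They give $\kappa(S)\gamma_p>1$, where
$\gamma_p$ is explicit and tends to zero.

\emph{Step 4: the prime $p$ is not small} (Section~\ref{sec:residual}).
Every proper index in the solvable residual is a multiple of the index of
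a maximal subgroup of $S$, or of a prime power $r^c$ with $S$ involved in
$\GL_c(r)$. If these multiples have density $\delta(S)$, then
$\delta(S)\Pi_p>1$.

\emph{Step 5: compare the two bounds} (Sections~\ref{sec:simple}
and~\ref{sec:finish}). We estimate $\delta(S)$ and $\kappa(S)$ for all
simple groups. Eight small groups need individual attention.

The splitting of indices, the use of Sun's bound in a quotient and the
restrictions in Step~3 are Menon's. Step~5 follows Garonzi and Margolis in
summing reciprocals of indices, and uses some of their counts. The
quadratic form in Step~2 is a gcd sum of the kind studied by G\'al
\cite{Gal}. What is new is the fibrewise criterion, the defect and its
estimate, and the use of two normal subgroups. The proof depends on the
classification of finite simple groups and on the tables of maximal
subgroups in \cite{Atlas,BHR}, whose contents we quote where needed.

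\section{Preliminaries}\label{sec:prelim}

From now on all groups are finite. Simple groups are named as in
\cite{Atlas}, except that $\mathrm{HiS}$ is the Higman--Sims group.

\subsection{Uniform covers}
A \emph{uniform cover of weight} $w\geq1$ of $G$ is a finite family of
left cosets $g_iH_i$, its \emph{parts}, containing each element exactly
$w$ times. It is \emph{proper} if all $H_i\neq G$. A \emph{counterexample}
is a uniform cover with pairwise distinct indices and some $H_i\neq G$.
We call $G$ \emph{critical} if it has a counterexample but no proper
quotient of $G$ does. The classes in Theorems~\ref{thm:main}
and~\ref{thm:three} are closed under quotients, so it is enough to show
that they contain no critical group.

If subgroups $Y,Z\leq G$ have coprime indices, then $YZ=G$, and each coset
of $Y$ meets each coset of $Z$. Thus \emph{no two indices in a proper
uniform cover of weight $1$ are coprime}.

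\subsection{Densities}
Let $u$ be a Haar random profinite integer. The exponents $v_q(u)$ are
independent, with $\Prob(v_q(u)\geq a)=q^{-a}$. For a set $I$ of positive
integers put
\[
 \dens(I)=\Prob(\text{some element of $I$ divides }u).
\]
For finite $I$ this is the density of the multiples of the elements of
$I$. The \emph{load} of a proper uniform cover of weight $w$, whose set of
indices is $I$, is $\dens(I)/w$.

Let $\mathcal P$ be a finite nonempty set of primes, and put
$\Pi=\prod_{q\in\mathcal P}q/(q-1)$. If all primes dividing $n$ lie in
$\mathcal P$, the $\mathcal P$-part of $u$ equals $n$ with probability
$1/(\Pi n)$. A finite nonempty set $I$ of such integers has further
multiples of this kind, so
\begin{equation}\label{eq:budget}
 \sum_{n\in I}\frac1n<\Pi\dens(I).
\end{equation}
Now let $m_1,\ldots,m_s$ divide $n$, and let $\mathcal D$ be the set of
all their divisors. Sorting the elements of $\Z/n\Z$ by order gives
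\begin{equation}\label{eq:cyclic}
 n\cdot\dens\{n/m_1,\ldots,n/m_s\}=\sum_{e\in\mathcal D}\varphi(e).
\end{equation}

\begin{lemma}\label{lem:cross}
Let $p\neq q$ be primes and let $q^f>p$. In a proper uniform cover of
weight $w$, let $I$ be the set of indices divisible by $p$ or by $q^f$.
Then
\[
 \frac{\dens(I)}w\leq
 \max\Bigl\{\frac1p,\ \frac1{pq}+\frac{p-1}{pq^f}\Bigr\}.
\]
If $q^f\equiv1\pmod p$, the right side is $1/p$ unless $q^f=p+1$.
\end{lemma}
\begin{proof}
If $w\geq2$, use $\dens(I)\leq1/p+1/q^f\leq2/p$. Let $w=1$. Form $A$ by
removing the $p$-part from each element of $I$ prime to $q$, and form $B$
by removing the $q$-part from each element of $I$ prime to $p$. According
as $pq\mid u$, or $p\mid u$ and $q\nmid u$, or $p\nmid u$, we get
\[
 \dens(I)\leq\frac1{pq}+\frac{q-1}{pq}\dens(A)+\frac{p-1}{pq^f}\dens(B).
\]
No element of $A$ is coprime to an element of $B$. Each prime divides $u$
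with probability at most $1/2$, so two copies $u,u'$ can be coupled to
have no prime divisor in common. It then never happens that an element of
$A$ divides $u$ and an element of $B$ divides $u'$. Hence
$\dens(A)+\dens(B)\leq1$, which proves the inequality. For the last
assertion, $q^f>2p$ gives $(p-1)/(pq^f)<1/(2p)$.
\end{proof}

\subsection{Sun's bound and the defect}

\begin{definition}\label{def:defect}
The \emph{defect} $\kappa(G)$ is the least real number such that every
finite family of cosets $x_jL_j$ in $G$ satisfies
\[
 \dens\bigl\{\ind G{L_j}\bigr\}_j\leq
 \kappa(G)\,\frac{\bigl|\bigcup_jx_jL_j\bigr|}{|G|}.
\]
\end{definition}

A single coset shows that $\kappa(G)\geq1$. In this language the case
$H=1$ of \cite[Theorem~3.1]{Sun} reads as follows.

\begin{theorem}[Sun]\label{thm:sun}
If $G$ is solvable, then $\kappa(G)=1$.
\end{theorem}

\section{Quotient and local indices}\label{sec:local}

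Let $F\lhd G$, and let $g_jH_j$, $j\in J$, be cosets in $G$. As in
\cite{Menon}, factor $d_j=\ind G{H_j}$ as $h_j\ell_j$, where
$h_j=\ind G{H_jF}$ and $\ell_j=\ind F{H_j\cap F}$. The image $X_j$ of
$g_jH_j$ in $G/F$ is a coset of index $h_j$. If $y\in X_j$, then
$g_jH_j\cap y$ is a translate of a coset of index $\ell_j$ in $F$. Put
\[
 I_y=\{\ell_j:j\in J,\ y\in X_j\},
\]
and let $\E_y$ denote the average over $y\in G/F$.

\begin{lemma}\label{lem:fibre}
We have $\dens\{d_j:j\in J\}\leq\kappa(G/F)\,\E_y\dens(I_y)$.
\end{lemma}
\begin{proof}
Let $u,u'$ be independent. Apply Theorem~\ref{thm:sun} to
$(\Z/|G|\Z)^2$ and the images of $h_j\Z\times\ell_j\Z$, which have index
$d_j$. This gives
\[
 \dens\{d_j:j\in J\}\leq
 \Prob(h_j\mid u\text{ and }\ell_j\mid u'\text{ for some }j).
\]
For fixed $u'$, apply Definition~\ref{def:defect} in $G/F$ to the cosets
$X_j$ with $\ell_j\mid u'$. The right side is then at most $\kappa(G/F)$
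times the probability that $y\in X_j$ and $\ell_j\mid u'$ for some $j$,
where $y$ is uniform and independent of $u'$. That probability is
$\E_y\dens(I_y)$.
\end{proof}

\begin{corollary}\label{cor:submult}
We have $\kappa(G)\leq\kappa(G/F)\kappa(F)$. Hence $\kappa(G)$ is at most
the product of the defects of the nonabelian composition factors of $G$.
\end{corollary}
\begin{proof}
By Definition~\ref{def:defect} in $F$, the number $\dens(I_y)$ is at most
$\kappa(F)$ times the proportion of $y$ covered by the cosets. Average
over $y$ and use Lemma~\ref{lem:fibre}.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $G$ be critical, let $1\neq F\lhd G$, and put
$\Pi=\prod_{q\mid|G|}q/(q-1)$. Then $F$ has a proper uniform cover whose
load exceeds $1/(\kappa(G/F)\Pi)$.
\end{proposition}
\begin{proof}
Fix a counterexample $(g_iH_i)$ and put $J=\{i:F\nleq H_i\}$. This set is
nonempty, since otherwise the counterexample descends to $G/F$. The parts
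outside $J$ are unions of cosets of $F$. So the parts in $J$ cover each
$y\in G/F$ a constant number $w_y\geq0$ of times. When $I_y$ is nonempty,
a translation turns their traces on $y$ into a proper uniform cover of $F$
of weight $w_y$ with index set $I_y$. The $d_j$ are distinct, so
\eqref{eq:budget} and Lemma~\ref{lem:fibre} give
\[
 \E_yw_y=\sum_{j\in J}\frac1{d_j}<\kappa(G/F)\,\Pi\,\E_y\dens(I_y).
\]
Some $y$ therefore has $w_y<\kappa(G/F)\Pi\dens(I_y)$, and its $I_y$ is
nonempty.
\end{proof}

\section{The defect of a nonsolvable group}\label{sec:defect}

We first record that Theorem~\ref{thm:sun} admits no extension.

\begin{proposition}\label{prop:converse}
If $G$ is not solvable, then $\kappa(G)>1$.
\end{proposition}
\begin{proof}
By Thompson \cite[Corollary~3]{Thompson}, there are nontrivial
$x,y,z\in G$ of pairwise coprime orders $a,b,c$ with $xyz=1$. The cosets
$\langle x\rangle$, $x\langle y\rangle$, $\langle z\rangle$ meet pairwise
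in the three distinct points $x$, $xy$, $1$. Their union has $a+b+c-3$
elements, whereas \eqref{eq:cyclic} gives $a+b+c-2$.
\end{proof}

For an odd prime $q$ put
\[
 \lambda_q(1)=\frac{2q-1+\sqrt{4q-3}}{2q},\qquad
 \lambda_q(v)=(1+q^{-1/2})^2\quad(v\geq2).
\]

\begin{proposition}\label{prop:defect}
Let $N$ be the odd part of $|G|$, and put $\theta_e=\varphi(e)/e$. Then
\begin{align}
 \kappa(G)&\leq\max_{e\mid N}\Bigl(\theta_e+
   \frac2e\sum_{e'\mid N,\ e'<e}\theta_{e'}\gcd(e,e')\Bigr),
   \label{eq:rowsum}\\
 \kappa(G)&\leq\prod_{q\mid N}\lambda_q(v_q(N)).\label{eq:product}
\end{align}
\end{proposition}
\begin{proof}
For a set $E$ of divisors of $N$ put
$Q(E)=\sum_{e,e'\in E}\theta_e\theta_{e'}\gcd(e,e')$. We claim that
$\kappa(G)\leq\rho$ whenever
\begin{equation}\label{eq:rho}
 Q(E)\leq\rho\sum_{e\in E}\varphi(e)\qquad\text{for all }E.
\end{equation}
Let $C_j$ be cosets of sizes $m_j$, and let $\mathcal D$ be the set of
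divisors of the $m_j$. For odd $e\in\mathcal D$, take $a(e)$ largest with
$n_e=2^{a(e)}e\in\mathcal D$, and choose $j(e)$ with $n_e\mid m_{j(e)}$.
Define functions on $G$ by
\[
 f_e=\frac{n_e}{m_{j(e)}}\mathbf1_{C_{j(e)}},\qquad f=\sum_e\theta_ef_e.
\]
Since $|C_i\cap C_j|\leq\gcd(m_i,m_j)$, we have
\[
 \sum_{g\in G}f_e(g)f_{e'}(g)\leq
 \frac{n_en_{e'}}{\operatorname{lcm}(m_{j(e)},m_{j(e')})}
 \leq\gcd(n_e,n_{e'})=2^{\min(a(e),a(e'))}\gcd(e,e').
\]
Put $E_t=\{e:a(e)\geq t\}$. From $2^a=\sum_{t=0}^a\varphi(2^t)$ we obtain
\[
 T:=\sum_gf(g)=\sum_t\varphi(2^t)\sum_{e\in E_t}\varphi(e)
   =\sum_{d\in\mathcal D}\varphi(d),\qquad
 \sum_gf(g)^2\leq\sum_t\varphi(2^t)Q(E_t)\leq\rho T.
\]
The support of $f$ lies in $\bigcup_jC_j$, so Cauchy--Schwarz gives
$|\bigcup_jC_j|\geq T/\rho$. By \eqref{eq:cyclic} the claim follows.

Assigning each pair $e,e'$ to its larger member shows that the right side
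of \eqref{eq:rowsum} satisfies \eqref{eq:rho}. Next, $Q(E)=z^{\mathsf T}Az$,
where $z_e=\sqrt{\varphi(e)}\,\mathbf1_E(e)$ and
\[
 A_{e,e'}=\sqrt{\theta_e\theta_{e'}}\,\frac{\gcd(e,e')}{\sqrt{ee'}}.
\]
So $\rho=\|A\|$ also satisfies \eqref{eq:rho}. The matrix $A$ is the
tensor product, over $q\mid N$, of the matrices
\[
 A_q=\bigl(\sqrt{s_is_j}\,x^{|i-j|}\bigr)_{0\leq i,j\leq v_q(N)},
 \qquad x=q^{-1/2},\quad s_0=1,\quad s_i=1-x^2\ (i\geq1).
\]
If $v_q(N)=1$, the larger eigenvalue of $A_q$ is $\lambda_q(1)$. In
general, apply $A_q$ to the positive vector $(\sqrt{1-x^2},1,\ldots,1)$.
The first coordinate is multiplied by at most $1/(1-x)$, and each other
coordinate by at most $(1-x^2)(1+x)/(1-x)=(1+x)^2$. As $x+x^2\leq1$, we
have $1/(1-x)\leq(1+x)^2$. Schur's test gives $\|A_q\|\leq(1+x)^2$.
\end{proof}

\begin{corollary}\label{cor:defect}
Let $G$ have even order, with odd part $N$.
\begin{enumerate}
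\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $N$ divides $315$ or $495$, then $\kappa(G)<2$.
\item If $|G|$ has at most ten prime divisors, then $\kappa(G)<132$.
\item In all cases $\kappa(G)\leq15|G|^{1/20}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) For $N=315$ the maximum in \eqref{eq:rowsum} is $1.961\ldots$, at
$e=105$. For $N=495$ it is $1.878\ldots$, at $e=165$.

(b) We have $\prod_{3\leq q\leq29}(1+q^{-1/2})^2<132$.

(c) We have $\lambda_q(v)\leq(1+q^{-1/2})^{\min(v,2)}$, and
$1+q^{-1/2}\leq q^{1/20}$ for $q\geq31$. The product of
$(1+q^{-1/2})^2q^{-1/10}$ over $3\leq q\leq29$ is less than $15$.
\end{proof}

\begin{lemma}\label{lem:A5A6}
The defects of $A_5$ and $A_6$ are at most $11/9$.
\end{lemma}
\begin{proof}
Discarding a coset whose size divides that of another leaves
\eqref{eq:cyclic} unchanged. So assume that no size $m_i$ divides another.
Let $T$ be the sum in \eqref{eq:cyclic}. The union has at least
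$B=\sum_im_i-\sum_{i<j}\gcd(m_i,m_j)$ elements, and $T=B$ for one or two
cosets.

For three cosets, $T=B+g$, where $g$ is the greatest common divisor of the
sizes. Write these as $ga<gb<gc$. Then $B/g\geq c+b/2>7$ if $c\geq6$. The
remaining triples $(2,3,5)$ and $(3,4,5)$ give $B/g=7$ and $9$. So
$T\leq8B/7$.

The orders of the proper subgroups lie in the four chains
\[
 1\mid2\mid4\mid8,\qquad3\mid6\mid12\mid24,\qquad9\mid18\mid36,\qquad
 5\mid10\mid60.
\]
A family of more than three sizes must therefore consist of one of
$(4,6,9)$, $(8,6,9)$, $(8,12,9)$, $(8,12,18)$ together with $5$ or $10$.
The values of $T/B$ are $\frac{18}{15},\frac{22}{19},\frac{26}{23},
\frac{32}{28}$ with $5$, and $\frac{22}{18},\frac{26}{22},\frac{30}{26},
\frac{36}{30}$ with $10$.
\end{proof}

\section{The subgroup generated by the
\texorpdfstring{$p$}{p}-elements}\label{sec:large}

Let $O^{p'}(G)$ be the subgroup generated by the $p$-elements of $G$. It
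is normal, and the quotient has order prime to $p$. For a prime $q\neq p$,
write $\ord_p(q)$ for the order of $q$ modulo $p$. Part (a) below is the
restriction in \cite[Lemma~4.2]{Menon}.

\begin{lemma}\label{lem:primitive}
Let $F$ be generated by $p$-elements, and let $M$ be a maximal subgroup.
Let $\bar F$ be the permutation group induced on $F/M$, and let $V$ be a
minimal normal subgroup of $\bar F$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $V$ is abelian, then $\ind FM$ is divisible by $p$ or by
$q^{\ord_p(q)}$ for a prime $q\neq p$.
\item If $V=T^k$ with $T$ nonabelian simple, then $\ind FM$ is divisible
by the index of a maximal subgroup of $T$. If $k=1$, then $p$ divides
$|\Aut T|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Here $V$ is regular of order $q^c$, and $\bar F/V$ embeds in
$\GL_c(q)$. If $q\neq p$, then $\bar F/V$ is nontrivial and generated by
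$p$-elements. So $p$ divides $|\GL_c(q)|$, and $\ord_p(q)\leq c$.

(b) As $V$ is transitive, $\ind FM$ is the index of a proper subgroup of
$T^k$. Intersecting with a composition series writes it as a product of
$k$ indices of subgroups of $T$, not all equal to $1$. If $k=1$, the image
of $\bar F$ in $\Aut T$ is nontrivial and generated by $p$-elements.
\end{proof}

For $p\geq7$, consider all proper uniform covers in which every index is
divisible by $p$ or by $q^{\ord_p(q)}$ for some prime $q<p$. Let
$\gamma_p$ be $\Pi_p$ times the supremum of their loads.

\begin{proposition}\label{prop:large}
Let $G$ be critical with at most one nonabelian composition factor, and
let $p\geq7$ be the largest prime dividing $|G|$. If $G$ is solvable, then
$\gamma_p>1$. If $G$ has the nonabelian composition factor $S$ and
$p\nmid|S|$, then $\kappa(S)\gamma_p>1$.
\end{proposition}
\begin{proof}
In the second case $p\nmid|\Aut S|$. Otherwise, by the classification, $S$
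would be of Lie type over a field of order $r^f$ with $p\mid f$. A
primitive prime divisor of $r^p-1$ would then divide $|S|$ and exceed $p$.
So in both cases only part (a) of Lemma~\ref{lem:primitive} occurs for
$F=O^{p'}(G)$. Apply Proposition~\ref{prop:criterion} and
Corollary~\ref{cor:submult}.
\end{proof}

Put
\[
 h(x)=\frac{e^{x/1.84}}{x(1.5+\ln x)}.
\]
This function increases for $x\geq12$, and $h(13)>22$, $h(16)>87$,
$h(17)>139$.

\begin{lemma}\label{lem:numeric}
The number $\gamma_p$ is less than
\[
 0.79\ (p\geq7),\quad0.45\ (p\geq11),\quad0.23\ (p\geq37),\quad
 0.147\ (p\geq67),\quad1/16\ (p\geq211).
\]
If $\Pi_p>x\geq12$, then $\gamma_p<1/h(x)$.
\end{lemma}
\begin{proof}
Write $f_q=\ord_p(q)$. Choose one prime $q_0<p$ and apply
Lemma~\ref{lem:cross} to $p$ and $q_0^{f_{q_0}}$. The load is at most the
bound in that lemma plus $\sum_{q<p,\,q\neq q_0}q^{-f_q}$. For $p\leq31$
this gives the following upper bounds.
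\begin{center}
\begin{tabular}{ccccccccc}
\toprule
$p$&7&11&13&17&19&23&29&31\\
\midrule
$q_0$&2&3&3&2&7&2&2&2\\
load&.1801&.0923&.0788&.0589&.0535&.0436&.0346&.0544\\
$\gamma_p$&.788&.445&.411&.327&.313&.267&.220&.356\\
\bottomrule
\end{tabular}
\end{center}
For larger $p$ we use the inequality of Rosser and Schoenfeld
\cite[(3.30)]{RS} in the form
\begin{equation}\label{eq:RS}
 \Pi_p<1.7811\,(\ln p+1/\ln p).
\end{equation}
For primes $q<p$ we have $f_q\geq3$. Moreover $q^{f_q}-1$ is divisible by
$p(q-1)$, so that $q^{-f_q}<1/(p(q-1))$.

\smallskip\noindent\emph{The range $37\leq p<1093$.} Take $q_0=2$. At most
two primes $q<p$ have $f_q=3$. They are at least $7$, and if there are two
their sum is $p-1$. They contribute at most $1/(6p)+8/(p-1)^3$. At most
two odd primes have $f_q=4$, and these satisfy $q^2\geq2p-1$. Together the
orders $3$ and $4$ contribute less than $1/(5p)$. In this range
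$f_3\geq8$, so the other odd primes contribute at most
$3^{-8}+\sum_{q\geq5}q^{-5}<0.0006$. For $p\neq127$ we get
\[
 \gamma_p\leq1.7811\Bigl(\ln p+\frac1{\ln p}\Bigr)
 \Bigl(\frac6{5p}+0.0006\Bigr).
\]
The right side decreases in this range. At $37$, $67$ and $211$ it is less
than $0.229$, $0.1465$ and $0.0621$. For $p=127$ add $1/(2p)$ to the last
factor, which gives $\gamma_{127}<0.126$.

\smallskip\noindent\emph{The range $p\geq1093$.} The sum of
$1/(q-1)-\ln(q/(q-1))$ over all primes is less than $1/2$. So, for every
$p\geq7$,
\[
 \gamma_p\leq\frac{\Pi_p}p\Bigl(1+\sum_{q<p}\frac1{q-1}\Bigr)
 \leq\frac{\Pi_p(1.5+\ln\Pi_p)}p.
\]
By \eqref{eq:RS} this is less than $0.05$ for $p\geq1093$. Finally, if
$\Pi_p>x\geq12$, then \eqref{eq:RS} gives $\ln p>6$ and
$\Pi_p<1.84\ln p$. Hence $\gamma_p<1/h(\Pi_p)<1/h(x)$.
\end{proof}

\section{The solvable residual}\label{sec:residual}

Let $S$ be a nonabelian simple group. Write $m=m(S)$ for the least index
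of a proper subgroup, and $y=y(S)$ for the largest prime dividing $|S|$.
Then $y\leq m$. A \emph{maximal index} of $S$ is the index of a maximal
subgroup. An \emph{affine degree} of $S$ is a power $r^c$ of a prime such
that $S$ is a section of $\GL_c(r)$. Let $\delta(S)$ be $\dens(I)$, where
$I$ consists of all maximal indices and affine degrees of $S$.

\begin{proposition}\label{prop:small}
Let $G$ be critical with exactly one nonabelian composition factor $S$,
and let $p$ be the largest prime dividing $|G|$. There is a proper uniform
cover of load greater than $1/\Pi_p$ in which every index divides $|G|$
and is a multiple of a maximal index or an affine degree of $S$. In
particular $\delta(S)\Pi_p>1$.
\end{proposition}
\begin{proof}
Let $F$ be the last term of the derived series of $G$. Since
$\kappa(G/F)=1$, Proposition~\ref{prop:criterion} supplies a cover of $F$
with the required load. Let $\bar F$ be the group induced by $F$ on the
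cosets of a maximal subgroup, and let $V$ be a minimal normal subgroup of
$\bar F$. The group $\bar F$ is perfect, and $S$ is its only nonabelian
composition factor. If $V$ is nonabelian, then $\bar F/V$ is perfect and
solvable, so $\bar F=V\cong S$. If $V$ is abelian of order $r^c$, the
degree is $r^c$, and $S$ is a composition factor of
$\bar F/V\leq\GL_c(r)$.
\end{proof}

Call an affine degree $r^c$ \emph{short} if $c=2$ or if it divides one of
$64$, $81$, $125$, $343$. The set of the other affine degrees has density
at most
\begin{equation}\label{eq:long}
 2^{-7}+3^{-5}+5^{-4}+7^{-4}+\sum_{r\geq11}r^{-3}<0.01577.
\end{equation}

\begin{lemma}\label{lem:affine}
Let $S\not\cong A_5$, and let $r^c$ be an affine degree of $S$. Write
$\alpha(S)$ for the density of the set of all affine degrees.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The order of $S$ divides $|\GL_c(r)|$, and $r^c>(r-1)m$. Also
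$c\geq3$ unless $S\cong L_2(r)$.
\item If $m\geq64$, then $\alpha(S)<0.016$. If $m\geq2500$, then
$\alpha(S)\leq(\log_2m)/m$.
\item If $S=A_n$ with $n\geq9$, then $\alpha(S)\leq1.1\cdot2^{2-n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $H\leq\operatorname{PGL}_c(r)$ minimal subject to having $S$ as
a quotient. The stabilizer of a projective point moved by $H$ maps to a
proper subgroup of $S$. So $m\leq(r^c-1)/(r-1)$. The last assertion
follows from Dickson's list of the subgroups of $L_2(r)$.

(b) If $m\geq64$, then by (a) the only possible short degree is $r^2$ with
$S\cong L_2(r)$ and $r\geq67$. Now use \eqref{eq:long}. For $m\geq2500$,
part (a) gives
\[
 \alpha(S)\leq\frac1m\sum_{r\leq\sqrt m}\frac1{r-1}
 +\sum_{r>\sqrt m}r^{-3}+\frac1{(m-1)^2}\leq\frac{2+\frac14\ln m}m.
\]

(c) For $n\geq9$, the group $A_n$ is a section of $\GL_c(r)$ only if
$c\geq n-2$. This combines the Feit--Tits theorem with the minimal
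projective degree of $A_n$; see \cite[Section~5.3]{KL}.
\end{proof}

\begin{definition}\label{def:tame}
The group $S$ is \emph{tame} if one of the following holds:
\begin{enumerate}
\item[(T1)] $\delta(S)\leq0.152$, $\kappa(S)\leq4.3$ and $y\leq31$;
\item[(T2)] $\delta(S)\leq0.131$, $\kappa(S)\leq6.8$ and $y\leq61$;
\item[(T3)] $\delta(S)\leq0.103$, $\kappa(S)\leq16$ and $y\leq199$;
\item[(T4)] $\delta(S)\leq1/x$, $\kappa(S)\leq h(x)$ and $\Pi_y\leq x$,
for some $x\geq12$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:tame}
If $S$ is the only nonabelian composition factor of a critical group,
counted with multiplicity, then $S$ is not tame.
\end{proposition}
\begin{proof}
We have $\Pi_{31}<6.543$, $\Pi_{61}<7.6$ and $\Pi_{199}<9.626$. In the
four cases, Proposition~\ref{prop:small} therefore gives $p\geq37$,
$p\geq67$, $p\geq211$ and $\Pi_p>x$, respectively. Each time $p>y$, so
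Proposition~\ref{prop:large} gives $\kappa(S)\gamma_p>1$. This contradicts
Lemma~\ref{lem:numeric}.
\end{proof}

\section{The simple groups}\label{sec:simple}

\begin{proposition}\label{prop:simple}
Every nonabelian simple group is tame, with the possible exception of
\begin{equation}\label{eq:eight}
 A_5,\ A_6,\ A_7,\ A_8,\ L_2(7),\ L_2(8),\ L_2(11),\ M_{11}.
\end{equation}
\end{proposition}

The proof occupies this section. Let $\sigma(S)$ be the sum of the
reciprocals of the distinct maximal indices, so that
$\delta(S)\leq\sigma(S)+\alpha(S)$. Bounds for $\kappa(S)$ come from
\eqref{eq:product} unless we say otherwise. Minimal degrees are listed in
\cite{Atlas} and \cite[Table~4]{GMPS}.

\subsection{Alternating groups}
For $9\leq n\leq13$, every maximal index of $A_n$ is a multiple of a
number in the second column below \cite{Atlas}. The third column bounds
the density of those multiples plus the term in
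Lemma~\ref{lem:affine}(c).
\begin{center}
\begin{tabular}{llccc}
\toprule
$S$&divisors&$\delta(S)\leq$&$\kappa(S)\leq$&case\\
\midrule
$A_9$&$9,84,120,280$&.144&4.21&T1\\
$A_{10}$&$10,45,126$&.123&6.71&T2\\
$A_{11}$&$11,2520$&.094&8.4&T3\\
$A_{12}$&$12,66,165,220$&.099&8.4&T3\\
$A_{13}$&$13,105$&.088&10.3&T3\\
\bottomrule
\end{tabular}
\end{center}

Let $n\geq14$. The intransitive maximal subgroups have indices $\binom nk$
with $1\leq k<n/2$. The imprimitive ones have fewer than $n/2$ distinct
indices, each at least $\frac12\binom n{\lfloor n/2\rfloor}$. By Jordan's
theorem, a primitive one contains no cycle of odd prime length
$q\leq n-3$. It then contains no Sylow $q$-subgroup of $A_n$, so its index
is divisible by the product $Q_n$ of these primes. Thus
\[
 \delta(A_n)\leq\sum_{1\leq k<n/2}\binom nk^{-1}
 +n\binom n{\lfloor n/2\rfloor}^{-1}+\frac1{Q_n}+1.1\cdot2^{2-n}
 <\frac1{n-4}.
\]
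For $14\leq n\leq16$ we have $\kappa(A_n)<15.2$, which gives (T3). For
$n\geq17$ we verify (T4) with $x=n-4$, noting that $\Pi_y\leq n-4$. For
$17\leq n\leq19$ we have $\kappa(A_n)<22<h(13)$. For $20\leq n\leq36$ we
have $\kappa(A_n)<82<h(16)$. For $n\geq37$,
\[
 \ln\kappa(A_n)\leq2\sum_{3\leq q\leq n}q^{-1/2}\leq2(\sqrt n-1)
 <\ln h(n-4).
\]

In the rest of the section $S$ is not alternating. For a group of Lie type
over $\mathbb F_q$, write $q=r^f$ with $r$ prime, and let $\omega(f)$ be
the number of primes dividing $f$. We use the following count, read from
the tables in \cite[Chapter~8]{BHR}; similar counts appear in
\cite[Section~4]{GM}.
\begin{equation}\label{eq:count}
\text{A classical group of dimension $n\leq12$ has at most
$5n+\omega(f)$ maximal indices.}
\end{equation}

\subsection{Minimal degree at least \texorpdfstring{$2500$}{2500}}
Put $t=\log_2m>11.28$. We claim that $\sigma(S)\leq8t/m$.

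For classical groups of dimension at most $12$ this follows from
\eqref{eq:count}. A sporadic group has fewer than $50$ maximal indices
\cite[Table~1]{GM}. The groups ${}^2B_2(q)$, ${}^2G_2(q)$, $G_2(q)$,
${}^3D_4(q)$ and ${}^2F_4(q)$ have at most $20+\omega(f)$ of them
\cite{BHR,Malle}.

For the remaining groups, recall that a positive integer $N$ has at most
$9N^{1/4}$ divisors. So the maximal subgroups of order less than $b$
contribute at most $9b|S|^{-3/4}$ to $\sigma(S)$.

Let $S$ be one of the other exceptional groups. By
\cite[Theorem~5]{AB}, the maximal subgroups of order at least $|S|^{1/3}$
have at most $20$ distinct orders. The rest contribute at most
$9|S|^{-5/12}\leq9/m$, since $|S|\geq m^{12/5}$ for these groups.

Let $S$ be classical of dimension $n\geq13$. Put $\epsilon=2$ if $S$ is
unitary and $\epsilon=1$ otherwise, so that
$q^{n-2}\leq m\leq q^{\epsilon n}$. By \cite[Lemma~4.3]{GM}, the maximal
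subgroups of order at least $q^{3\epsilon n}$ fall into at most
\[
 \tfrac32n+14\sqrt n+12+\log_2\log_2q\leq8t-1
\]
isomorphism types; here we used $n\leq t+2$. We have
$|S|>\frac18q^{n(n-1)/2}$, and $|S|>\frac12q^{n^2-2}$ in the unitary case.
So the rest contribute at most $9q^{3\epsilon n}|S|^{-3/4}\leq1/m$. This
proves the claim.

Lemma~\ref{lem:affine}(b) now gives $\delta(S)\leq1/x$ with $x=m/(9t)$.
Here $x>24.6$, and $\Pi_y\leq1.84\ln m<x$ by \eqref{eq:RS}. Mar\'oti's
theorem \cite[Theorem~1.1]{Maroti}, applied to the action of degree $m$,
gives $|S|<m^{t+1}$. By Corollary~\ref{cor:defect}(c),
\[
 \ln\kappa(S)\leq\ln15+\frac{t(t+1)\ln2}{20}<\ln h(x).
\]
Indeed, at $m=2500$ the last two expressions are about $7.52$ and $8.62$,
and the second has the larger derivative in $t$ from there on. Thus (T4)
holds.

\subsection{Minimal degree from \texorpdfstring{$64$}{64} to
\texorpdfstring{$2499$}{2499}}
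We verify (T4) with $x=17$. By \eqref{eq:RS}, $\Pi_y<15$. The order
formulas show that $|S|$ has at most ten prime divisors, except for
$S=L_{11}(2)$, whose defect is less than $40$. So
$\kappa(S)<132<h(17)$ by Corollary~\ref{cor:defect}(b). By
Lemma~\ref{lem:affine}(b) it remains to show that $\sigma(S)\leq0.042$.

If $S=L_2(q)$, then $m=q+1$. By Dickson's list there are at most six other
maximal indices, each at least $\sqrt q\,(q+1)/2$. So
$\sigma(S)\leq1/65+6/260<0.042$.

Every other classical group in this range has dimension at most $12$; for
it let $\nu$ be the bound in \eqref{eq:count}. For a sporadic or
exceptional group, including the Tits group, let $\nu$ be the number of
maximal indices \cite{Atlas}. If $m\geq24\nu$, then $\sigma(S)\leq1/24$.
The groups with $m<24\nu$ are listed below, with all their maximal indices
less than $2500$ \cite{Atlas,BHR}.
\begin{center}
\small
\begin{tabular}{ll@{\qquad}ll}
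\toprule
$L_3(q)$, $8\leq q\leq17$&$q^2+q+1$&$S_6(3)$&$364,1120$\\
$U_3(4)$&$65,208,416,1600$&$U_6(2)$&$672,693,891,1408$\\
$U_3(7)$&$344,2107$&$L_n(2)$, $7\leq n\leq10$&$2^n-1$\\
$L_4(4)$&$85,357,1008$&$O_7(3)$&$351,364,378,1080,1120$\\
$L_4(5)$&$156,806,1550$&$S_8(2)$&$120,136,255,2295$\\
$L_4(7)$&$400$&$O_8^+(2)$&$120,135,960,1120,1575$\\
$S_4(4)$&$85,120,136,1360$&$O_8^-(2)$&$119,136,765,1071,1632$\\
$S_4(5)$&$156,300,325$&$S_{10}(2)$&$496,528,1023$\\
$S_4(7)$&$400,1176,1225$&$O_{10}^+(2)$&$496,527,2295$\\
$U_4(4)$&$325,1040,1105$&$O_{10}^-(2)$&$495,528$\\
$L_5(3)$&$121,1210$&$Sz(8)$&$65,560,1456,2080$\\
$L_5(4)$&$341$&$\mathrm{HiS}$&$100,176,1100$\\
$U_5(2)$&$165,176,297,1408$&$Co_3$&$276$\\
$L_6(3)$&$364$&&\\
$U_4(3)$&\multicolumn{3}{l}{$112,126,162,280,540,567,1296$}\\
$J_2$&\multicolumn{3}{l}{$100,280,315,525,840,1008,1800,2016$}\\
\bottomrule
\end{tabular}
\end{center}
In each entry, the sum of the reciprocals plus $\nu/2500$ is less than
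$0.04$. The largest value occurs for $U_4(3)$.

\subsection{Minimal degree below \texorpdfstring{$64$}{64}}
By Lemma~\ref{lem:affine}(a), a short degree with $c\geq3$ can occur only
if $|S|$ divides one of
\begin{gather*}
 |\GL_6(2)|=2^{15}\cdot3^4\cdot5\cdot7^2\cdot31,\qquad
 |\GL_4(3)|=2^9\cdot3^6\cdot5\cdot13,\\
 |\GL_3(5)|=2^7\cdot3\cdot5^3\cdot31,\qquad
 |\GL_3(7)|=2^6\cdot3^4\cdot7^3\cdot19.
\end{gather*}

Let $S=L_2(q)$ with $13\leq q\leq61$. Then $\kappa(S)<6$, the largest
bound occurring at $q=49$. By Dickson's list, the maximal indices other
than $q+1$ have reciprocal sum less than $0.031$, the largest sum
occurring at $q=16$. The only possible short degrees are $q^2$ for prime
$q$, and $64$ for $q=31$. With \eqref{eq:long} we obtain
$\delta(S)<1/14+0.031+1/169+0.016<0.125$, so (T2) holds.

Apart from \eqref{eq:eight}, fifteen groups remain. Every maximal index
\cite{Atlas,BHR}, and every short degree permitted by
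Lemma~\ref{lem:affine}(a), is a multiple of a number in the second column
below. The third column bounds the sum of the reciprocals plus $0.016$.
\begin{center}
\begin{tabular}{llccc}
\toprule
$S$&divisors&$\delta(S)\leq$&$\kappa(S)\leq$&case\\
\midrule
$M_{12}$&$12,66,220,495$&.122&4.1&T1\\
$L_3(3)$&$13,27,144$&.137&3.1&T1\\
$L_3(4)$&$21,32,56,120$&.122&4.21&T1\\
$U_4(2)$&$27,36,40,45,64$&.144&3.3&T1\\
$U_3(3)$&$28,36,63,64,343$&.114&3.21&T1\\
$S_6(2)$&$28,36,63,64,120,135$&.127&4.21&T1\\
$L_3(5)$&$31,125$&.057&3.3&T1\\
$L_4(3)$&$40,81,117,130$&.070&4.1&T1\\
$M_{22}$&$22,77,672$&.076&5.3&T2\\
$M_{23}$&$23,40320$&.060&6.2&T2\\
$M_{24}$&$23,24$&.102&6.2&T2\\
$L_5(2)$&$31,32$&.080&4.9&T2\\
$U_3(5)$&$25,126$&.064&6.71&T2\\
$L_3(7)$&$57,343$&.037&5.7&T2\\
$L_6(2)$&$63,64,93$&.059&7.3&T3\\
\bottomrule
\end{tabular}
\end{center}
This completes the proof of Proposition~\ref{prop:simple}.

\section{Proofs of the main theorems}\label{sec:finish}

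The nonabelian simple groups whose order has three prime divisors are
known \cite{Herzog}. The primes are $2$, $3$ and $p$, and the groups and
their maximal indices are as follows.
\begin{center}
\begin{tabular}{cl}
\toprule
$p$&groups and maximal indices\\
\midrule
5&$A_5$: $5,6,10$;\quad $A_6$: $6,10,15$;\quad $U_4(2)$: $27,36,40,45$\\
7&$L_2(7)$: $7,8$;\quad $L_2(8)$: $9,28,36$;\quad $U_3(3)$: $28,36,63$\\
13&$L_3(3)$: $13,144,234$\\
17&$L_2(17)$: $18,102,136,153$\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}\label{lem:three}
Let $p\in\{2,3,5,7,13,17\}$. There is no critical group whose order is
divisible by $p$ and has all its prime divisors in
$\{2,3,p\}\cap[2,p]$.
\end{lemma}
\begin{proof}
Suppose that $G$ is one, and put $F=O^{p'}(G)$. By Burnside's theorem
$G/F$ is solvable. Proposition~\ref{prop:criterion} gives a proper uniform
cover of $F$, of weight $w$ and with index set $I$, whose load exceeds
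$1/\Pi$. Lemma~\ref{lem:primitive} and the table restrict $I$.

If $p=2$, the load is at most $1/2=1/\Pi$. If $p=3$, every index is
divisible by $3$ or $4$. By Lemma~\ref{lem:cross} the load is at most
$1/3\leq1/\Pi$.

For $p\geq5$ we have $1/\Pi\geq(p-1)/(3p)$. If $w=1$, the indices are
pairwise not coprime and involve only three primes. Then either one prime
divides them all, or each is divisible by $6$, $2p$ or $3p$. (The second
alternative also appears in \cite{MS}.)

Let $p=5$. Every index is a multiple of $5$, $6$, $16$ or $27$. If
$w\geq2$, the load is at most
$\frac12(\frac15+\frac16+\frac1{16}+\frac1{27})<\frac4{15}$. If $w=1$, it
is at most one of
\[
 \dens\{6,10,16\}=\tfrac4{15},\quad\dens\{6,15,27\}=\tfrac{29}{135},\quad
 \dens\{5\}=\tfrac15,\quad\dens\{6,10,15\}=\tfrac4{15}.
\]
None of these exceeds $4/15$.

Let $p=7$. Every index is a multiple of $7$, $8$ or $9$. If $w\geq2$, the
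load is less than $1/5$. If $w=1$, it is at most the density of one of
$\{8,14,18\}$, $\{9,21,24\}$, $\{7\}$, $\{6,14,21\}$. All four densities
are less than $2/7$.

If $p=13$, every index is a multiple of $13$, $16$ or $27$. If $p=17$,
every index is a multiple of $17$, $18$, $2^8$ or $3^{16}$. In both cases
the load is less than $1/5<1/\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is critical and has at most one nonabelian composition
factor. Let $p$ be the largest prime dividing $|G|$. By
Lemma~\ref{lem:three}, $p\geq7$. By Proposition~\ref{prop:large} and
Lemma~\ref{lem:numeric}, $G$ is not solvable. Its nonabelian composition
factor $S$ is then one of the groups \eqref{eq:eight}, by
Propositions~\ref{prop:tame} and~\ref{prop:simple}.

If $S$ is $A_5$ or $A_6$, then $p\nmid|S|$. Lemmas~\ref{lem:A5A6}
and~\ref{lem:numeric} give $\kappa(S)\gamma_p<\frac{11}9\cdot0.79<1$,
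contrary to Proposition~\ref{prop:large}.

For the other six groups $y\in\{7,11\}$, and $\kappa(S)<2$ by
Corollary~\ref{cor:defect}(a). If $p>y$, then $\kappa(S)\gamma_p<0.9$,
which is again impossible. So $p=y$. We bound the load of the cover in
Proposition~\ref{prop:small}, using Lemma~\ref{lem:affine}(a) for the
affine degrees.

Suppose that $p=11$. The maximal indices of $L_2(11)$ and $M_{11}$ are
multiples of $11$ or $12$. An affine degree dividing $|G|$ is a multiple
of $11$, $2^{10}$, $3^5$, $5^5$ or $7^{10}$. The load is less than
$0.18<1/\Pi_{11}$, a contradiction.

Suppose that $p=7$. Indices divisible by $3^6$ or $5^6$ add less than
$0.0015$ to the load. The other indices are multiples of the numbers
below, and the last column bounds their contribution. The first and third
rows use Lemma~\ref{lem:cross}.
\begin{center}
\begin{tabular}{lll}
\toprule
$S$&divisors&bound\\
\midrule
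$L_2(7)$&$7,8$&$5/28$\\
$L_2(8)$&$9,16,28,343$&$1/9+1/16+1/28+1/343$\\
$A_7$&$7,15,16$&$1/7+1/15$\\
$A_8$&$8,15,28,35,343$&$\dens\{8,15,28,35\}+1/343=3/14+1/343$\\
\bottomrule
\end{tabular}
\end{center}
In every row the load is less than $0.22<8/35=1/\Pi_7$. This final
contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $G$ be critical, with at most three primes dividing its order. We have
just seen that $G$ is not solvable. Its prime divisors are then those of a
nonabelian composition factor, namely $2$, $3$ and one of $5$, $7$, $13$,
$17$. Lemma~\ref{lem:three} excludes this.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
A group of order less than $60\cdot168$ with two nonabelian composition
factors has order $3600$ or $7200$, so Theorem~\ref{thm:three} applies to
it. Theorem~\ref{thm:main} covers all the others.
\end{proof}

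\begin{remark}\label{rem:limit}
Propositions~\ref{prop:criterion} and~\ref{prop:defect} hold for all
finite groups. The hypothesis of Theorem~\ref{thm:main} is what makes the
ranges of Steps~3 and~4 meet. If $G$ has the quotient $A_5$, the solvable
residual excludes only very small $p$. If $G$ also involves $A_n$ for a
large $n$, the bound \eqref{eq:product} is of size
$\exp(c\sqrt n/\log n)$, and it says nothing about primes close to $n$. We
do not know whether the defect of a group whose prime divisors are at most
$p$ is bounded by a power of $\log p$. Such a bound would remove this
obstacle for large $p$.
\end{remark}

\end{document}
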